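# The theorems of Whitehead and Wall for ∞-categories and stratified homotopy types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a categorical equivalence of finite simplicial sets is a zigzag of elementary expansions if and only if its torsion vanishes. The torsion lies in $K_1(\mathbb Z\mathcal T)$ modulo trivial units, where $\mathcal T$ is the homotopy category of the twisted arrow ∞-category, and every element occurs. We also prove that a compact ∞-category is finite if and only if an obstruction in $\widetilde K_0(\mathbb Z\mathcal T)$ vanishes. Both theorems also hold for stratified homotopy types. There the obstruction groups split into the classical groups of the strata and the pairwise homotopy links.

## 1. Introduction

### 1.1 Previous results

Whitehead [Wh] proved that a homotopy equivalence of finite complexes is simple exactly when its torsion vanishes in $\mathrm{Wh}(\pi_1)$. Wall [Wa] proved that a finitely dominated space is homotopy finite exactly when an obstruction in $\widetilde K_0(\mathbb Z\pi_1)$ vanishes. These are theorems about ∞-groupoids. A stratified space has instead an ∞-category of exit paths, and Haine [Ha] identified $P$-stratified homotopy types with ∞-categories equipped with a conservative functor to the poset $P$.

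The closest known results are the following.

* Waas [W1] defined a combinatorial Whitehead group for stratified simplicial sets and left its computation open. His dissertation [W2] develops simple homotopy theory in model categories and decomposes that group into Whitehead groups of strata and generalized links. This computation concerns the Douteau–Henriques homotopy theory, a theory of diagrams of spaces in which exit paths need not compose.
* There are equivariant and diagrammatic versions of both classical theorems [Lü, Ba]. Browder and Quinn [BQ] use the sum of the Whitehead groups of the strata.
* Volpe [Vo] gave sufficient conditions for an exit-path ∞-category to be finite, for instance that all generalized links be finite. He also showed that it can be compact without being finite.
* Efimov [Ef] announced a Wall theorem for dg categories, with the class of the diagonal bimodule as the obstruction.

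To my knowledge, neither classical theorem was known for ∞-categories, or for general exit-path homotopy types with a chain of three or more strata. We prove both.

### 1.2 Setting

We treat two model categories $\mathcal M$ at once. In both, the cofibrations are the monomorphisms.

**Case J.** $\mathcal M$ is simplicial sets with the Joyal model structure. An edge of $X$ is *invertible* if it is invertible in the homotopy category of $X$. Let $E$ be the simplicial set with two vertices, an edge $0\to1$, two edges $1\to0$, and two triangles exhibiting the latter as a left and a right inverse of the former.

**Case P.** $\mathcal M$ is simplicial sets over the nerve of a poset $P$, with Haine's Joyal–Kan model structure [Ha]. This is a simplicial model category and a left Bousfield localization of the Joyal structure. Its fibrant objects are the quasi-categories that are conservative over $P$. An edge is *invertible* if it lies in one stratum. Let $E=\Delta^1$, placed in one stratum.

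An object is *finite* if it has finitely many nondegenerate simplices. An *elementary expansion* $X\subset X'$ is a pushout of one of the following:

* **(E1)** an inner horn $\Lambda^n_k\subset\Delta^n$;
* **(E2)** $\Lambda^n_0\subset\Delta^n$ with the edge $01$ invertible in $X$, or $\Lambda^n_n\subset\Delta^n$ with the edge $(n-1,n)$ invertible in $X$, where $n\ge2$;
* **(E3)** $\{0\}\subset E$ or $\{1\}\subset E$.

In Case P these are the admissible horn fillings of [W1] together with all inner horn fillings. An *expansion* is a finite composite of elementary expansions and isomorphisms. A morphism of finite objects is *simple* if in $\mathrm{Ho}(\mathcal M)$ it is a composite of expansions and their inverses.

Let $Q$ be fibrant. The objects of the twisted arrow ∞-category $\mathrm{Tw}(Q)$ are the edges of $Q$. A morphism $g\to f$ is a 3-simplex $\sigma$ with $\sigma_{12}=g$ and $\sigma_{03}=f$, that is, a factorization $f\simeq vgu$. Write $\mathcal T$ for the homotopy category of $\mathrm{Tw}(Q)$.

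A *$\mathbb Z\mathcal T$-module* is a functor $\mathcal T\to\mathrm{Ab}$. It is *free* if it is a sum of modules $F_f=\mathbb Z\mathcal T(f,-)$. With $K_0$ and $K_1$ those of finitely generated projective modules, put
$$\mathrm{Wh}(\mathcal T)=K_1(\mathbb Z\mathcal T)\big/\langle\,\pm u: u\in\mathrm{Aut}_{\mathcal T}(f),\ f\in\mathcal T\,\rangle,\qquad \widetilde K_0(\mathbb Z\mathcal T)=K_0(\mathbb Z\mathcal T)\big/\langle [F_f]:f\in\mathcal T\rangle .$$

For $X\to Q$ we define in §4 a complex $C(X)$ of free modules. It has one summand $F_f$ for each nondegenerate simplex of $X$, where $f$ is the image of the edge from its first to its last vertex. A weak equivalence $\varphi$ of finite objects over $Q$ then has a torsion $\tau(\varphi)\in\mathrm{Wh}(\mathcal T)$.

### 1.3 New results

**Theorem A.** *In either case, let $\varphi\colon X\to Y$ be a weak equivalence of finite objects, and let $Y\to Q$ be a weak equivalence with $Q$ fibrant.*

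1. *$\varphi$ is simple if and only if $\tau(\varphi)=0$. If $\varphi$ is an inclusion, this holds exactly when there is an expansion $Y\subset Z$ such that $X\subset Z$ is also an expansion.*
2. *Every element of $\mathrm{Wh}(\mathcal T)$ is the torsion of a weak equivalence $X\subset X'$ with $X'$ finite.*

Every isomorphism of finite objects in $\mathrm{Ho}(\mathcal M)$ is represented by a map after expanding the target (Lemma 2.1). So Theorem A covers all of them.

Let $\mathcal C$ be the ∞-category presented by $\mathcal M$. Its compact objects are the retracts of finite ones.

**Theorem B.** *In either case, let $Q$ be fibrant and compact in $\mathcal C$. Then $C(Q)$ is perfect, and $Q$ is equivalent to a finite object if and only if $w(Q):=[C(Q)]$ vanishes in $\widetilde K_0(\mathbb Z\mathcal T)$.*

In Case P, put $Q[\Gamma]=\mathrm{Map}_P(\Delta^\Gamma,Q)$ for a nonempty finite chain $\Gamma\subset P$, and put $Q_{pq}=Q[\{p,q\}]$. Thus $Q_{pp}$ is a stratum, and $Q_{pq}$ for $p<q$ is a homotopy link. For a space $L$, let $\mathrm{Wh}(L)$ and $\widetilde K_0(L)$ be the sums of the classical groups over its components.

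**Theorem C.** *In Case P,*
$$\mathrm{Wh}(\mathcal T)\cong\bigoplus_{p\le q}\mathrm{Wh}(Q_{pq}),\qquad \widetilde K_0(\mathbb Z\mathcal T)\cong\bigoplus_{p\le q}\widetilde K_0(Q_{pq}).$$
*If $P$ is finite and every $Q[\Gamma]$ is finitely dominated, then $Q$ is equivalent to a finite object if and only if*
$$\sum_{\min\Gamma=p,\ \max\Gamma=q}(-1)^{|\Gamma|-1}\,w(Q[\Gamma])=0\quad\text{in }\widetilde K_0(Q_{pq})\qquad\text{for all }p\le q.$$
*Here the classical Wall obstructions are pushed forward along $Q[\Gamma]\to Q_{pq}$.*

If the realization $|Y|_P$ is conically stratified, one may take $Q$ to be its exit-path ∞-category ([HA, A.6.4], [DW]). The $Q_{pq}$ are then its strata and Quinn's homotopy links.

Outside the stratified setting there are new phenomena. In §8 we give a simplicial set with four nondegenerate simplices whose Whitehead group is $(\mathbb Z/2)^3$, although all automorphism groups in $\mathcal T$ are trivial.

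**Method.** We work with retractive objects over $Q$, following Waldhausen [Wd]. The main step shows that geometric torsion is a 2-cocycle on the $S_\bullet$-construction, and that all its values come from $K_1$. The cocycle is a determinant functor; compare [MT]. Since $K$-theory is unchanged by stabilization, only a stable computation remains. That computation is a low-degree form of the theorem of Harpaz, Nuiten and Prasma [HNP] that the tangent category at $Q$ is $\mathrm{Fun}(\mathrm{Tw}\,Q,\mathrm{Sp})$. We prove the form we need.

## 2. Expansions

An inclusion $A\subset B$ is *finite* if $B$ has finitely many nondegenerate simplices outside $A$. It is *trivial* if it is a weak equivalence. All objects are cofibrant, so pushouts along inclusions are homotopy pushouts.

We use three standard facts about quasi-categories [Jo, HTT].

* In Case J, $E\to\Delta^0$ is a Joyal equivalence.
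* Horns as in (E2) lift against inner fibrations of quasi-categories.
* A map of quasi-categories is a Joyal fibration exactly when it is an inner fibration that lifts invertible edges with prescribed source.

In Case P, the fibrations between fibrant objects are the Joyal fibrations.

Let $A_0$ be the set of vertices of $A$, and define the cylinder
$$IA=(A\times\Delta^1)\cup_{A_0\times\Delta^1}(A_0\times E).$$
The functor $I$ preserves colimits, inclusions and finite inclusions.

**Lemma 2.1.**

1. *Expansions are trivial inclusions and are stable under arbitrary pushouts.*
2. *If $A\subset B$ is finite and $\varepsilon\in\{0,1\}$, then $IA\cup(B\times\varepsilon)\subset IB$ is an expansion. For any inclusion it is a transfinite composite of expansions.*
3. *If $Q$ is fibrant, every map $A\to Q$ factors as $A\subset\widehat A\to Q$, where the second map is a fibration and $\widehat A$ is a directed union of expansions of $A$.*

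*Proof.* (1) Elementary expansions lift against fibrations between fibrant objects, so they are trivial. Every map preserves invertible edges, which gives stability under pushouts.

(2) It suffices to treat $\partial\Delta^n\subset\Delta^n$. For $n=0$ this is (E3). For $n\ge1$ and $\varepsilon=0$, attach the simplices
$$\big((0,0),\dots,(k,0),(k,1),\dots,(n,1)\big)$$
of the prism in the order $k=n,\dots,0$. The $k$-th is attached along $\Lambda^{n+1}_k$. This horn is inner for $k>0$. For $k=0$ its first edge lies in a copy of $E$, so it is invertible. The case $\varepsilon=1$ is dual.

(3) Apply the small object argument to (E1) and (E3), and in Case P also to (E2). Then $\widehat A$ is a quasi-category, with Kan strata in Case P, and $\widehat A\to Q$ is a Joyal fibration. Each attaching map has finite source. Hence any finite set of attachments lies in a finite set that can be performed on its own. ∎

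So $IA$ is a cylinder object, and "homotopy" will refer to it. Taking $Q$ terminal in (3) gives a fibrant replacement. We often use that finitely many simplices of $\widehat A$ lie in a single expansion of $A$.

## 3. Geometric torsion

For any $Z$, let $W(Z)$ be the set of finite trivial inclusions $Z\subset Y$, two being identified if they have a common expansion under $Z$. This is an equivalence relation by Lemma 2.1(1). Write $\langle Y\rangle$ for the class of $Y$. Pushouts make $W(Z)$ a commutative monoid, covariant in $Z$. This is the construction of Eckmann and Siebenmann; see [Co, §6] and [W1].

**Lemma 3.1.** *Let $B\subset B'$ be finite and let $j_0,j_1\colon B\to Z$ be homotopic. Then $Z\cup_{j_0}B'$ and $Z\cup_{j_1}B'$ have a common expansion under $Z$. In particular, homotopic maps induce the same map on $W$.*

*Proof.* Use $Z\cup_{IB}IB'$ and Lemma 2.1(2). ∎

**Lemma 3.2.** *Let $A\subset B\subset B'$ be finite trivial inclusions and let $r\colon B\to Z$ be any map. Then in $W(Z)$,*
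$$\langle Z\cup_AB'\rangle=\langle Z\cup_AB\rangle+\langle Z\cup_BB'\rangle .$$

*Proof.* Put $D=Z\cup_AB$. Let $j_0\colon B\to D$ be the canonical map, and let $j_1$ be $r$ followed by $Z\subset D$. These maps agree on $A$. Since $A\subset B$ is trivial, they are homotopic relative to $A$ in a fibrant replacement of $D$. The homotopy lands in an expansion $D'$ of $D$.

By Lemma 3.1 applied over $D'$, the objects $D\cup_{j_0}B'$ and $D\cup_{j_1}B'$ have the same class in $W(Z)$. The first is $Z\cup_AB'$. The second is $(Z\cup_AB)\cup_Z(Z\cup_BB')$. ∎

**Lemma 3.3.** *A weak equivalence $Z\to Q$ with $Q$ fibrant induces an isomorphism $W(Z)\cong W(Q)$.*

*Proof.* For an expansion $s\colon Z\subset Z'$, let $s^*$ regard an extension of $Z'$ as an extension of $Z$. Then $s^*s_*=\mathrm{id}$, because $Y\cup_ZZ'$ is an expansion of $Y$. Lemma 3.2, applied to $Z\subset Z'\subset Y$ with $r=\mathrm{id}$, gives $s_*s^*=\mathrm{id}$.

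Factor $Z\subset\widehat Z\to Q$ as in Lemma 2.1(3). A finite trivial extension of $\widehat Z$, or an expansion between two of them, involves finitely many simplices, including the witnesses of invertibility. It is therefore induced from some expansion $Z'\subset\widehat Z$ of $Z$. Hence $W(\widehat Z)=\operatorname{colim}W(Z')=W(Z)$.

Finally, $\widehat Z\to Q$ is a weak equivalence of fibrant objects, hence a homotopy equivalence. Apply Lemma 3.1. ∎

Fix a fibrant $Q$. Let $R$ be the Waldhausen category of finite inclusions $Q\subset A$ equipped with a retraction, with the cofibrations and weak equivalences of $\mathcal M$. Its zero object is $0=Q$, and its quotients are $B/A=Q\cup_AB$.

Call $A$ *acyclic* if $0\to A$ is a weak equivalence. Since $Q$ is fibrant, every element of $W(Q)$ is $\langle A\rangle$ for some acyclic $A\in R$. Lemma 3.2 gives
$$\langle B\rangle=\langle A\rangle+\langle B/A\rangle\qquad\text{for acyclic }A\subset B.\tag{3.1}$$

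The reduced cylinder $I_QA=IA\cup_{IQ}Q$ is an expansion of each of its ends. For $\varphi\colon A\to B$ in $R$, it gives a mapping cylinder $M_\varphi$, which is an expansion of $B$, and a cone $\mathrm{Cone}(\varphi)=M_\varphi/A$. The cone of $\mathrm{id}_A$ is an expansion of $0$ that contains $A$. So (3.1) shows that $W(Q)$ is a group.

For a weak equivalence $\varphi$ in $R$, put $t(\varphi)=\langle\mathrm{Cone}(\varphi)\rangle$.

**Lemma 3.4.**

1. *If $(\varphi',\varphi,\varphi'')$ is a weak equivalence of cofibre sequences, then $t(\varphi)=t(\varphi')+t(\varphi'')$.*
2. *For a trivial inclusion $i\colon A\subset B$ we have $t(i)=\langle B/A\rangle$. In particular, $t$ vanishes on expansions.*
3. *$t(\psi\varphi)=t(\psi)+t(\varphi)$.*

*Proof.* (1) The three cones form a cofibre sequence, so (3.1) applies.

(2) Apply (1) to the map from $A\to A\to0$ to $A\to B\to B/A$, and use $t(\mathrm{id})=0$.

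(3) Let $i\colon A\subset B$ be trivial and let $\psi\colon B\to D$ be a weak equivalence. Applying (1) to the map from $A\to B\to B/A$ to $D\to D\to0$ gives
$$t(\psi)=t(\psi i)+t(B/A\to0).$$
Subtracting the case $\psi=\mathrm{id}$ yields $t(\psi i)=t(\psi)+t(i)$.

In general, write $\varphi=pi$ through $M_\varphi$. The projection $p$ has a section that is an expansion, so $t(\psi p)=t(\psi)$. Hence $t(\psi\varphi)=t(\psi)+t(i)$, and $t(i)=t(\varphi)$ by (2). ∎

## 4. Algebraic torsion

The category $\mathcal T$ may have noninvertible endomorphisms. Nevertheless its free modules have well-defined ranks.

**Lemma 4.1.** *For any small category $\mathcal T$, if $\bigoplus_{i=1}^mF_{f_i}\cong\bigoplus_{j=1}^nF_{g_j}$, then $m=n$ and, after reordering, $f_i\cong g_i$.*

*Proof.* Let $S$ be the set of endomorphisms in $\mathcal T$ modulo the equivalence relation generated by $uv\sim vu$. The matrix trace takes values in $\mathbb Z[S]$ and satisfies $\mathrm{tr}(\alpha\beta)=\mathrm{tr}(\beta\alpha)$. So $\sum[1_{f_i}]=\sum[1_{g_j}]$ in $\mathbb Z[S]$.

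To an endomorphism $e$ of $f$ associate the set-valued functor
$$\operatorname{colim}\big(\mathcal T(f,-)\xrightarrow{e^*}\mathcal T(f,-)\xrightarrow{e^*}\cdots\big).$$
The sequences for $uv$ and $vu$ interleave, so the isomorphism class of this functor depends only on $[e]\in S$. By the Yoneda lemma, $[1_f]=[1_g]$ implies $f\cong g$. ∎

A *based complex* is a bounded complex whose terms are given as finite sums of modules $F_f$. If it has a contraction $s$, then $d+s\colon C_{\rm odd}\to C_{\rm even}$ is an isomorphism. By Lemma 4.1 we can identify its source and target by a permutation of summands and isomorphisms in $\mathcal T$. The resulting class $\tau(C)\in\mathrm{Wh}(\mathcal T)$ does not depend on this identification.

The torsion of a chain equivalence is that of its cone. The usual matrix identities [Co, §§15–17] show that torsion is independent of $s$ and additive for based short exact sequences. It is consequently additive for composites.

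The map $\mathrm{Tw}(Q)\to Q^{op}\times Q$ is the left fibration classified by $\mathrm{Map}_Q$ [HA, §5.2.1]. So a 3-simplex $\sigma$ is an isomorphism in $\mathcal T$ exactly when $\sigma_{01}$ and $\sigma_{23}$ are invertible. Moreover, for $g\colon a\to b$ and $f\colon x\to y$,
$$\mathcal T(g,f)=\pi_0\,\mathrm{hofib}_f\big(\mathrm{Map}(x,a)\times\mathrm{Map}(b,y)\to\mathrm{Map}(x,y)\big),\tag{4.1}$$
where the map sends $(u,v)$ to $vgu$.

For an $n$-simplex $\sigma$ of $Q$ put $\ell(\sigma)=\sigma_{0n}$. For $n=0$ this is the degenerate edge. Since $\mathrm{Tw}(\Delta^n)$ is the poset of intervals in $[n]$, each simplicial operator $\alpha$ gives a morphism $\ell(\alpha^*\sigma)\to\ell(\sigma)$ in $\mathcal T$, functorially in $\alpha$. This morphism is the identity when $\alpha$ preserves both endpoints, and in particular for degeneracies.

Thus, for $p\colon X\to Q$, the formula
$$[n]\longmapsto\bigoplus_{\sigma\in X_n}F_{\ell(p\sigma)}$$
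defines a simplicial module. Let $C(X)$ be its normalized chain complex, which is free on the nondegenerate simplices. For nerves of categories this is the complex of Baues and Wirsching [BW]. For an object $A$ retracting onto $Q$, put $\widetilde C(A)=C(A)/C(Q)$.

**Lemma 4.2.**

1. *For an expansion $X\subset X'$ and any map $X'\to Q$, the complex $C(X')/C(X)$ is contractible with zero torsion.*
2. *Weak equivalences over $Q$ induce chain homotopy equivalences on $C$.*

*Proof.* (1) For (E1) and (E2) the quotient is $F_{\ell(\sigma)}\to F_{\ell(d_k\sigma)}$. Up to sign, this map is induced by an isomorphism of $\mathcal T$. An expansion (E3) consists of one outer horn filling in Case P and three in Case J. All its edges become invertible in $Q$, so the same argument applies to each filling.

(2) By (1) and Lemma 2.1, the map $A\to\widehat A$ and the end inclusions of $IA$ induce quasi-isomorphisms. A weak equivalence $A\to B$ over $Q$ extends to $\widehat A\to\widehat B$, which is a homotopy equivalence over $Q$. So $C(A)\to C(B)$ is a quasi-isomorphism. Both are nonnegatively graded complexes of projectives, so it is a chain homotopy equivalence. ∎

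This defines $\tau(\varphi)=\tau(C\varphi)$ in Theorem A.

**Lemma 4.3.** *The rule $\langle A\rangle\mapsto\tau(\widetilde CA)$ defines a homomorphism $\tau\colon W(Q)\to\mathrm{Wh}(\mathcal T)$, and $\tau(t(\varphi))=\tau(\widetilde C\varphi)$.*

*Proof.* Retractions extend over expansions, and by Lemma 4.2(1) this does not change the torsion. Any two retractions of an acyclic $A$ are homotopic relative to $Q$. So they are the restrictions of one retraction of $I_QA$ to its two ends, and they give the same torsion. Additivity is clear. The last formula follows by passing to $M_\varphi$. ∎

## 5. The stable computation

For a pointed ∞-category $\mathcal R$ with finite colimits, let
$$\mathrm{SW}(\mathcal R)=\operatorname{colim}(\mathcal R\xrightarrow{\Sigma}\mathcal R\xrightarrow{\Sigma}\cdots).$$
This ∞-category is stable. We write $(-)^\natural$ for idempotent completion, and use two standard results.

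**(K1)** Suppose a Waldhausen category $R$ has mapping cylinders, and its weak equivalences are exactly the maps inverted in $\mathrm{Ho}(R)$. Then the ∞-categorical localization $R[w^{-1}]$ has finite colimits, computed by pushouts along cofibrations, and
$$K(R)\simeq K(R[w^{-1}])\simeq K(\mathrm{SW}(R[w^{-1}])).$$
See [Ci, §§7.5–7.6], [BGT, §7] and [Wd, 1.6.2].

**(K2)** Let $\mathcal D$ be generated as a stable ∞-category by objects $S_i$ with $[S_i,\Sigma^kS_j]=0$ for $k>0$. Let $\mathcal A\subset h\mathcal D$ consist of their finite sums. Then $K_0(\mathcal A^\natural)\cong K_0(\mathcal D^\natural)$ and $K_1(\mathcal A)\cong K_1(\mathcal D)$. The second isomorphism sends an automorphism to the loop it defines.

For finitely many generators, (K2) is cofinality together with $K_i(\Lambda)\cong K_i(\pi_0\Lambda)$ for connective ring spectra $\Lambda$ and $i=0,1$ ([EKMM, VI.7], [BGT, §9]). The general case follows by filtered colimits.

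Our $R$ satisfies the hypotheses of (K1). Put $\mathcal D=\mathrm{SW}(R[w^{-1}])$. Let $\mathcal C_{Q//Q}$ be the ∞-category of all objects of $\mathcal C$ under and over $Q$ that retract onto $Q$.

**Lemma 5.1.** *The functor $\mathrm{Ho}(R)\to h\mathcal C_{Q//Q}$ is fully faithful.*

*Proof.* A morphism $A\to B$ in the target is represented by a map $A\to\widehat B$, with $\widehat B\to Q$ as in Lemma 2.1(3). This map lands in an expansion of $B$, which proves fullness.

Morphisms of $\mathrm{Ho}(R)$ are fractions $s^{-1}\varphi$, and any two parallel ones have a common denominator [Br]. So for faithfulness it suffices to consider two maps $A\to B$ that become equal in the target. They are joined by a homotopy $I_QA\to\widehat B$. This also lands in an expansion of $B$, so they are equal in $\mathrm{Ho}(R)$. ∎

For any $n$-simplex $\sigma$ of $Q$, possibly degenerate, let $S_\sigma=Q\cup_{\partial\Delta^n}\Delta^n$, attached and retracted by $\sigma$. For an edge $f$ we have $\widetilde C(S_f)=F_f[1]$.

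Let $G$ be the abelian group generated by the objects of $R$, with a relation $[B]=[A]+[A']$ for each cofibre sequence $A\to B\to A'$. No relation is imposed for weak equivalences. Let $N\subset G$ be the subgroup generated by the expansions of $0$.

**Lemma 5.2.** *The objects $S_f$, for edges $f$, generate $\mathcal D$. If $A$ is acyclic, then $[A]\in N$.*

*Proof.* Every object of $R$ has a finite filtration with quotients $S_\sigma$, one for each nondegenerate simplex outside $Q$. If $\sigma|\Lambda^n_k$ is a horn of type (E1) or (E2), there is a cofibre sequence
$$S_{d_k\sigma}\to Q\cup_{\Lambda^n_k}\Delta^n\to S_\sigma\tag{5.1}$$
whose middle term is an expansion of $0$.

For a vertex $x$, the object $Q\cup_{\{0\}}E$, with $E$ retracted to $x$, is also an expansion of $0$. Its filtration quotients are $S_x$ and objects $S_\sigma$ for degeneracies $\sigma$ of $x$. These are one edge in Case P, and three edges and two triangles in Case J.

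This proves the first claim. Using inner horns, it also gives
$$[S_\sigma]\equiv(-1)^{n-1}[S_{\ell(\sigma)}]\pmod N\qquad\text{for all }n\ge0.$$
If a 3-simplex $\sigma$ is an isomorphism in $\mathcal T$, then (5.1) gives
$$[S_{\sigma_{12}}]\equiv-[S_{\sigma_{012}}]\equiv[S_{\sigma_{02}}]\equiv-[S_{\sigma_{023}}]\equiv[S_{\sigma_{03}}]\pmod N.$$
So the class of $S_f$ in $G/N$ depends only on the isomorphism class of $f$ in $\mathcal T$.

If $A$ is acyclic, then $\widetilde C(A)_{\rm odd}\cong\widetilde C(A)_{\rm even}$. By Lemma 4.1, the contributions of its simplices to $[A]$ cancel in $G/N$. ∎

By Lemma 4.2, $\widetilde C$ induces an exact functor from $\mathcal D$ to the derived ∞-category of $\mathbb Z\mathcal T$-modules.

For a 3-simplex $\sigma$, viewed as a morphism $g\to f$, put $V_\sigma=Q\cup_{\Delta^{01}\sqcup\Delta^{23}}\Delta^3$, attached and retracted by $\sigma$. The edges $03$ and $12$ give maps
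$$S_f\to V_\sigma\leftarrow S_g.\tag{5.2}$$
The second is a pushout of the spine inclusion of $\Delta^3$, hence an expansion. So (5.2) defines a morphism $\theta_\sigma\colon S_f\to S_g$ in $\mathrm{Ho}(R)$.

We claim that $\widetilde C(\theta_\sigma)$ is the basis element $[\sigma]$ of $\mathrm{Hom}(F_f,F_g)=\mathbb Z\mathcal T(g,f)$. Indeed, each face $\rho$ of $\sigma$ has a canonical morphism $\ell(\rho)\to f$. These define a chain map
$$C_*(\Delta^3,\Delta^{01}\sqcup\Delta^{23};\mathbb Z)\to\widetilde C(V_\sigma)(f),$$
and the edges $03$ and $12$ are homologous in its source.

**Proposition 5.3.** *In $\mathcal D$ we have $[S_f,\Sigma^kS_g]=0$ for $k>0$, and $\widetilde C\colon[S_f,S_g]\to\mathbb Z\mathcal T(g,f)$ is an isomorphism.*

*Proof.* By Lemma 5.1 we may compute in $\mathcal C_{Q//Q}$. We begin with Case J.

For a space $K$, let $[1]_K$ be the ∞-category with objects $0,1$, mapping space $K$ from $0$ to $1$, and otherwise only identities. Let $f\colon x\to y$. The functor $K\mapsto Q\sqcup_{[1]}[1]_K$ on pointed spaces, formed along $f$, sends $S^0$ to $S_f$. It is left adjoint to
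$$B\mapsto\mathrm{fib}_f\big(\mathrm{Map}_B(x,y)\to\mathrm{Map}_Q(x,y)\big).$$
Hence $\Sigma^nS_f\simeq Q\sqcup_{[1]}[1]_{S^n}$, and for $n\ge2$,
$$[\Sigma^nS_f,B]\cong\pi_n\big(\mathrm{Map}_B(x,y),\mathrm{Map}_Q(x,y),f\big).$$

Take $B=\Sigma^mS_g$, with $g\colon a\to b$ and $m\ge3$. Model $Q$ by the simplicial category $\mathsf Q=\mathfrak C[Q]$. Then $B$ is obtained by freely adjoining an $m$-simplex of morphisms $a\to b$ whose boundary is constant at $g$.

Filter $B(x,y)$ by the number of new letters in a word. The bottom stage is $\Phi_0=\mathsf Q(x,y)$. The stage $\Phi_j$ is obtained from $\Phi_{j-1}$ by attaching
$$\mathsf Q(x,a)\times\mathsf Q(b,a)^{j-1}\times\mathsf Q(b,y)\times(\Delta^m)^j$$
along the boundary of $(\Delta^m)^j$. The new cells have dimension at least $jm$. So $[\Sigma^nS_f,\Sigma^mS_g]$ vanishes for $n<m$, and equals $\pi_m(\Phi_1,\Phi_0,f)$ for $n=m$.

Apply the relative Hurewicz theorem to the universal covers of the components of $f$. It identifies the last group with $H_0(\widetilde U)$, where $\widetilde U$ is the pullback of $\mathsf Q(x,a)\times\mathsf Q(b,y)$ to the universal cover of that component of $\Phi_0$. By (4.1), $\pi_0\widetilde U=\mathcal T(g,f)$. Thus $[\Sigma^mS_f,\Sigma^mS_g]$ is free abelian on $\mathcal T(g,f)$, naturally in $Q$.

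For $Q=\Delta^3$, $g=12$ and $f=03$, this group is $\mathbb Z$. The element $\Sigma^m\theta_{\rm id}$ generates it, because $\widetilde C$ sends it to a generator of $\mathbb Z$. By naturality along $\sigma\colon\Delta^3\to Q$, the basis element indexed by $[\sigma]$ is therefore $\pm\Sigma^m\theta_\sigma$. Since $\widetilde C(\theta_\sigma)=[\sigma]$, the map $\widetilde C$ is an isomorphism.

In Case P, suspensions are obtained from those of Case J by localization. For $m\ge2$, the Case J suspension $\Sigma^mS_g$ has the same homotopy category as $Q$. It is thus already conservative over $P$, and the groups just computed are unchanged. ∎

Combining Lemma 5.2 and Proposition 5.3 with (K1) and (K2) gives
$$K_1(R)\cong K_1(\mathbb Z\mathcal T),\qquad \widetilde C\colon K_0(\mathcal D^\natural)\xrightarrow{\ \cong\ }K_0(\mathbb Z\mathcal T).\tag{5.3}$$

## 6. Proof of Theorem A

**Theorem 6.1.** *For every fibrant $Q$, the map $\tau\colon W(Q)\to\mathrm{Wh}(\mathcal T)$ is an isomorphism.*

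*Proof.* **Step 1: a map from $K_1$.** Let $\mathbf B=|wS_\bullet R|$, so that $K_i(R)=\pi_{i+1}\mathbf B$. Its homology is computed by the normalized total complex of the bisimplicial set $N_\bullet wS_\bullet R$. The generators in low degrees are:

* degree 1: objects of $R$;
* degree 2: weak equivalences, and cofibre sequences;
* degree 3: composable pairs of weak equivalences, weak equivalences of cofibre sequences, and objects of $S_3R$.

Extend $t$ by zero on cofibre sequences. By Lemma 3.4(1) and (3), this is a 2-cocycle with values in $W(Q)$. Define $\Theta$ as the composite
$$K_1(\mathbb Z\mathcal T)\cong\pi_2\mathbf B\to H_2\mathbf B\xrightarrow{\ t\ }W(Q).$$

Let $\alpha$ be an automorphism of $\bigoplus F_{f_i}$. By Proposition 5.3, for large $n$ it is induced by an automorphism of $A=\Sigma^n\bigvee S_{f_i}$ in $\mathrm{Ho}(R)$. Represent this by weak equivalences $A\xrightarrow{\varphi}B\xleftarrow{\psi}A$. Any such zigzag is a loop in $|wR|$. The Hurewicz image of its class in $\pi_2\mathbf B$ is, up to sign, the cycle $[\varphi]-[\psi]$. Therefore
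$$\Theta[\alpha]=\pm\big(t(\varphi)-t(\psi)\big).\tag{6.1}$$

By Lemma 4.3, $\tau\Theta[\alpha]$ is, up to sign, the torsion of the self-equivalence $(\widetilde C\psi)^{-1}\widetilde C\varphi$. This self-equivalence is conjugate by a chain equivalence to a shift of $\alpha$. So
$$\tau\Theta[\alpha]=\pm[\alpha]\quad\text{in }\mathrm{Wh}(\mathcal T).\tag{6.2}$$

**Step 2: $\Theta$ is surjective.** Let $A$ be acyclic. By Lemma 5.2, $[A]=\sum n_j[A_j]$ in $G$, where each $A_j$ is an expansion of $0$. So the 2-chain
$$[0\to A]-\sum n_j[0\to A_j]$$
becomes a cycle after adding a linear combination of cofibre sequences. The value of $t$ on this cycle is $\langle A\rangle$. Hence $t\colon H_2\mathbf B\to W(Q)$ is surjective.

Now use Hopf's exact sequence $\pi_2\mathbf B\to H_2\mathbf B\to H_2(\pi_1\mathbf B)\to0$. The group $\pi_1\mathbf B=K_0(R)$ is abelian and generated by objects. So $H_2(\pi_1\mathbf B)=\Lambda^2K_0(R)$ is generated by the images of the tori
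$$[A\to A\vee B\to B]-[B\to A\vee B\to A].$$
The cocycle $t$ vanishes on these tori. Its values on $H_2\mathbf B$ therefore all come from $\pi_2\mathbf B$.

**Step 3: $\Theta$ kills trivial units.** The class of $-1$ on $F_f$ equals the class of the swap on $F_f\oplus F_f$. The swap is realized by an isomorphism of $S_f\vee S_f$, so (6.1) gives $\Theta[-1]=0$.

Let $u\in\mathrm{Aut}_{\mathcal T}(f)$ be represented by $\sigma$. Then $\sigma_{01}$ and $\sigma_{23}$ are invertible, and the first map of (5.2) is also an expansion. To see this, start from the edges $01$, $03$, $23$ and attach, in order:

* $013$ along $\Lambda^2_0$;
* $023$ along $\Lambda^2_2$;
* $012$ along $\Lambda^2_0$;
* $0123$ along $\Lambda^3_0$.

Each step is of type (E2). By (6.1), $\Theta[u]=0$.

**Conclusion.** Every element of $K_1(\mathbb Z\mathcal T)$ is the class of some $\alpha$. So $\tau$ is surjective by (6.2). Suppose $\tau(z)=0$, and write $z=\Theta[\alpha]$ using Step 2. By (6.2), $[\alpha]$ lies in the subgroup generated by trivial units. By Step 3, $z=0$. ∎

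*Proof of Theorem A.* Lemma 3.3 and Theorem 6.1 give an isomorphism $W(X)\cong\mathrm{Wh}(\mathcal T)$. It sends $X\subset X'$ to its torsion, computed using any extension of $X\to Q$ to $X'$. This proves (2). It also shows that an inclusion $X\subset Y$ has zero torsion exactly when $X$ and $Y$ have a common expansion under $X$.

Suppose $\tau(\varphi)=0$. The mapping cylinder $IX\cup_\varphi Y$ is an expansion of $Y$, so the inclusion of $X$ at its free end has zero torsion. That inclusion is therefore simple, and hence so is $\varphi$.

Conversely, suppose $\varphi$ is simple. Using pushouts, write $\varphi=s^{-1}e$ in $\mathrm{Ho}(\mathcal M)$, with expansions $e\colon X\to Z$ and $s\colon Y\to Z$. After expanding $Z$, there is a homotopy $H\colon IX\to Z$ from $s\varphi$ to $e$. Extend $Y\to Q$ over $Z$. The end inclusions of $IX$ are expansions, so Lemma 4.2(1) gives
$$\tau(\varphi)=\tau(s\varphi)=\tau(H)=\tau(e)=0.\qquad∎$$

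## 7. The finiteness obstruction

We first prove a criterion that needs no connectivity hypothesis. It is an abstract form of the principle in Efimov's announcement [Ef]. It applies equally to $(\infty,n)$-categories and to nonconnective $E_n$-rings.

**Theorem 7.1.** *Let $\mathcal F$ be a small ∞-category with finite colimits, let $\mathcal C=\mathrm{Ind}(\mathcal F)$, and let $X\in\mathcal C$ be compact. Then $X$ lies in $\mathcal F$, up to equivalence, if and only if the class of its cotangent complex*
$$L_X=\Sigma^\infty(X\sqcup X)\in\mathrm{Sp}(\mathcal C_{/X})^\omega$$
*lies in the subgroup of $K_0$ generated by the objects $\Sigma^\infty(X\sqcup A)$, for maps $A\to X$ with $A\in\mathcal F$.*

*Proof.* Necessity is clear. We prove sufficiency.

Let $\mathcal F_X\subset\mathcal C_{X/}$ be the full subcategory of objects $X\sqcup_AB$ with $A\to B$ in $\mathcal F$. Write $X$ as a filtered colimit of objects $X_\lambda\in\mathcal F$. By compactness of the objects of $\mathcal F$, cobase change identifies $\mathcal F_X$ with $\operatorname{colim}_\lambda\mathcal F_{X_\lambda/}$. Hence $\mathcal F_X$ is closed under finite colimits, and
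$$\text{every morphism of }\mathcal F_X\text{ is a pushout of a morphism of }\mathcal F.\tag{7.1}$$

Let $\mathcal R_X\subset\mathcal C_{X//X}$ consist of the retractive objects that lie in $\mathcal F_X$. They are compact, and they include the generators $X\sqcup A$. Hence
$$\mathrm{Sp}(\mathcal C_{/X})^\omega=\mathrm{SW}(\mathcal R_X)^\natural,$$
and this contains $\mathrm{SW}(\mathcal C^\omega_{X//X})$ as a full subcategory [SAG, §C.1.1].

Thomason's theorem [Th] says that an object lies in a dense triangulated subcategory exactly when its $K_0$-class comes from that subcategory. So the hypothesis gives $L_X\in\mathrm{SW}(\mathcal R_X)$. This means that
$$\Sigma^n(X\sqcup X)=S^n\otimes X$$
lies in $\mathcal R_X$ for all large $n$. By (7.1), the retraction $S^n\otimes X\to X$ is then a pushout of a morphism of $\mathcal F$. It therefore suffices to prove that $S^n\otimes X\in\mathcal F$ for all odd $n$.

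For $n=1$ we use Mather's trick [Ma]. Choose $X\xrightarrow{i}A\xrightarrow{r}X$ with $A\in\mathcal F$ and $ri\simeq\mathrm{id}$. Consider the coequalizer of the identity of $A\sqcup X$ and the self-map given by $r$ and $i$. Computing it one summand at a time, in either order, gives
$$S^1\otimes X\simeq\mathrm{coeq}(\mathrm{id}_X,ri)\simeq\mathrm{coeq}(\mathrm{id}_A,ir)\in\mathcal F.$$
Since $S^{n+2}$ is the join of $S^n$ and $S^1$, the object $S^{n+2}\otimes X$ is the pushout of
$$S^n\otimes X\longleftarrow S^n\otimes(S^1\otimes X)\longrightarrow S^1\otimes X.$$
Induction on odd $n$ completes the proof. ∎

*Proof of Theorem B.* Let $\mathcal F\subset\mathcal C$ consist of the objects equivalent to finite simplicial sets. They are compact and generate $\mathcal C$; see [Vo, §2] for Case P. By Lemma 2.1(3) and mapping cylinders, a span in $\mathcal F$ is represented by inclusions of finite simplicial sets. So $\mathcal F$ is closed under finite colimits, and $\mathcal C=\mathrm{Ind}(\mathcal F)$.

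For the same reason, $\mathcal R_Q$ is the essential image of $R$. By Lemma 5.1, the exact functor $\mathcal D\to\mathrm{SW}(\mathcal R_Q)$ is an equivalence.

By Lemma 4.2, $\widetilde C$ is defined on all of $\mathcal C_{Q//Q}$, and it preserves finite colimits. It sends $L_Q\in\mathcal D^\natural$ to $\widetilde C(Q\sqcup Q)=C(Q)$, which is therefore perfect.

The subgroup in Theorem 7.1 is the image of $K_0(\mathcal D)$, because $[Q\sqcup_AB]=[Q\sqcup B]-[Q\sqcup A]$. By Lemma 5.2, the isomorphism (5.3) carries this subgroup onto the one generated by the $[F_f]$. So the criterion of Theorem 7.1 is exactly $w(Q)=0$. ∎

## 8. Computations

*Proof of Theorem C.* In Case P every endomorphism in $Q$ is invertible, so the same holds in $\mathcal T$. For finitely many pairwise nonisomorphic objects $f_i$, the ring $\mathrm{End}(\bigoplus F_{f_i})$ is then triangular. Its diagonal blocks are the group rings of the groups $\mathrm{Aut}(f_i)$. Passing to filtered colimits gives Lück's splitting [Lü]:
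$$K_i(\mathbb Z\mathcal T)\cong\bigoplus_{[f]}K_i(\mathbb Z\,\mathrm{Aut}(f)),\qquad i=0,1.\tag{8.1}$$
The projection to the summand $[f]$ discards all $F_g$ with $g\not\cong f$. The splitting respects trivial units and free modules.

The maximal subgroupoid of $\mathrm{Tw}(Q)$ is the space of arrows of $Q$, which is equivalent to $\coprod_{p\le q}Q_{pq}$. So the classes $[f]$ are the components of the spaces $Q_{pq}$, and the groups $\mathrm{Aut}(f)$ are their fundamental groups. This proves both decompositions.

Under the hypotheses of the last assertion, $Q$ is compact [Vo]. Consider the map
$$Y=\int^{\Gamma}\Delta^\Gamma\times Q[\Gamma]\longrightarrow Q.$$
The diagram $\Gamma\mapsto\Delta^\Gamma$ is projectively cofibrant, so $Y$ is a homotopy coend. The map is a weak equivalence because the functor $Q\mapsto Q[-]$ is fully faithful [Ha, Theorem 1.1.7]. Thus $w(Q)=[C(Y)]$.

The object $Y$ is built by attaching $\Delta^\Gamma\times Q[\Gamma]$ along $\partial\Delta^\Gamma\times Q[\Gamma]$, once for each chain $\Gamma$. Every new simplex starts in the stratum $p=\min\Gamma$ and ends in the stratum $q=\max\Gamma$. So this attachment contributes only to the $(p,q)$-summand.

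Since $\mathrm{Tw}$ preserves products, the contribution is the ordinary chain complex of $(\Delta^\Gamma,\partial\Delta^\Gamma)\times Q[\Gamma]$, with group ring coefficients pulled back from $Q_{pq}$. By the Eilenberg–Zilber theorem, this is equivalent to the corresponding chain complex of $Q[\Gamma]$ shifted by $|\Gamma|-1$. Hence the sum in Theorem C is the $(p,q)$-component of $w(Q)$, and Theorem B applies. ∎

**Corollary 8.1.** *Let $D$ be an ordinary category in which $vfu=f$ forces $u$ and $v$ to be identities. Then every Joyal equivalence between finite simplicial sets presenting $D$ is simple. This applies to posets, free categories and positive braid monoids.*

*Proof.* Here $\mathcal T$ has only identity endomorphisms. So (8.1) holds and gives $\mathrm{Wh}(\mathcal T)=0$. ∎

**Example 8.2 (torsion from an idempotent).** Let $M=\{1,e\}$ with $e^2=e$, and let $X$ be the 3-skeleton of its nerve. It has one nondegenerate simplex in each dimension from $0$ to $3$.

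The remaining simplices of the nerve attach only cells of dimension at least $3$ to mapping spaces. So the endomorphism space of the vertex of $X$ has two simply connected components. By (4.1), $\mathcal T\simeq\mathrm{Tw}(M)$.

This category has objects $1$ and $e$, no morphism $e\to1$, and no nontrivial automorphisms. Its ring is triangular, with diagonal blocks $\mathbb Z$ and $\mathbb Z[M\times M]\cong\mathbb Z^4$. Thus $K_1(\mathbb Z\mathcal T)=(\mathbb Z/2)^5$, and the two trivial units $-1$ span a subgroup $(\mathbb Z/2)^2$. By Theorem 6.1,
$$W(X)\cong(\mathbb Z/2)^3.$$
The realization of $X$ is simply connected, so classical torsion detects none of these classes.

**Remark 8.3 (the moves (E2) are needed).** For a noninvertible edge $f$ of a finite $X$, let $c(f)=\sum(-1)^{\dim\sigma}$, summed over the nondegenerate simplices with $\ell(\sigma)=f$. Moves (E1) and (E3) preserve the multiset of nonzero values of $c$. For $\Delta^1$ this multiset is $\{-1\}$. Attach two triangles along horns $\Lambda^2_0$ whose edge $01$ is degenerate and whose edge $02$ is the original edge. The multiset becomes $\{1,-1,-1\}$. So Theorem A fails without (E2).
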